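\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RSK}{{\sf RSK}}
\newcommand{\df}{{\sf def}}
\newcommand{\gain}{{\sf gain}}
\newcommand{\delay}{{\sf time}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}
\pagestyle{plain}
\title{The eigenvalues of RSK are the algebraic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Robinson--Schensted--Knuth correspondence (RSK) defines a linear operator on the polynomial functions on matrices. We determine its spectrum as the size of the matrices varies. The eigenvalues are exactly the algebraic units, and each has Jordan blocks of unbounded size. Moreover, every element of $GL_k(\ZZ)$ is similar to the restriction of RSK to an invariant subspace. The proof programs a periodic box-ball system with two solitons.
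\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $R_{m,n}=\CC[z_{ij}]_{1\le i\le m,\,1\le j\le n}$. Besides the monomials $z^\alpha$, this ring has a basis of \emph{standard bitableaux} $[P|Q]$, which are products of minors indexed by pairs of semistandard tableaux of equal shape \cite{DRS}. The RSK correspondence matches exponent matrices $\alpha$ with such pairs $(P,Q)$. It therefore defines an invertible linear operator
\[\RSK:R_{m,n}\to R_{m,n},\qquad z^\alpha\mapsto [P|Q].\]
Bruns--Conca \cite[Section~3]{BC} asked about the eigenvalues and eigenspaces of an operator of this kind, and the question reappears in Bruns--Conca--Raicu--Varbaro \cite[Question~4.2.8]{BCRV}. The first systematic study is due to Stelzer--Yong \cite{SY}, whose conventions we follow (see Remark~\ref{rem:open}).

Let $R_{\sigma,\pi}$ be the span of the $z^\alpha$ such that $\alpha$ has row sums $\sigma$ and column sums $\pi$. These spaces are invariant, so $\RSK$ is a direct sum of finite \emph{blocks} $\RSK_{\sigma,\pi}$. Each block is an integer matrix of determinant $\pm1$. Hence each eigenvalue is an \emph{algebraic unit}, that is, an algebraic integer whose inverse is also an algebraic integer. Stelzer--Yong proved that:
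\begin{itemize}
\item every root of unity is an eigenvalue \cite[Theorem~5.1]{SY};
\item some eigenvalues cannot be expressed by radicals \cite[Theorem~5.10]{SY}; and
\item outside an explicit list of sizes and degrees, $\RSK$ is not diagonalizable \cite[Theorem~6.2]{SY}.
\end{itemize}
They also asked for conditions under which a polynomial is the characteristic polynomial of a block. Phan--Xia \cite{PX} later proved a conjecture from \cite{SY} about diagonal entries. To our knowledge, the roots of unity have remained the only infinite family of known eigenvalues.

Our main result says that the determinant imposes the only restriction.

\begin{theorem}\label{thm:main}
A monic polynomial $f\in\ZZ[t]$ divides the minimal polynomial of some block $\RSK_{\sigma,\pi}$ if and only if $f(0)=\pm1$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $m$ and $n$ range over the positive integers.
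\begin{itemize}
\item[(I)] The eigenvalues of $\RSK$ are exactly the algebraic units. In particular, they form a multiplicative group that is dense in $\CC$, and every number field lies in the field generated by one of them.
\item[(II)] Every algebraic unit has Jordan blocks of unbounded size in $\RSK$.
\item[(III)] A square complex matrix is similar to the restriction of $\RSK$ to an invariant subspace of some $R_{m,n}$ if and only if its eigenvalues are algebraic units. This includes every matrix in $GL_k(\ZZ)$.
\end{itemize}
\end{corollary}

One may compare Theorem~\ref{thm:main} with Polo's theorem \cite{Polo} for another transition matrix of representation theory: every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial.

\subsection{Two-row blocks and tensor products}
The proof uses the following blocks for matrices with two rows.

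\begin{definition}\label{def:sparse}
Let $b\ge1$ and $n\ge 2$. A vector $\pi\in\NN^n$ is \emph{$b$-sparse} if each entry equals $b$ or lies in $[1,b-2]$, and the positions of the entries of the second kind are at distance at least $50$ from each other and from $0$ and $n$. Put $\sigma=(|\pi|-b,\,b)$. The multiples of $z_{2n}$ form an invariant subspace of $R_{\sigma,\pi}$ (Proposition~\ref{prop:U}). Let $W_\pi$ be the quotient by this subspace, and let $U_\pi$ be the operator that $\RSK$ induces on it.
\end{definition}

Two rows already suffice to produce a root of any unit.

\begin{theorem}\label{thm:tworow}
Let $f\in\ZZ[t]$ be monic and nonconstant, with $f(0)=\pm1$. There is an integer $N\ge1$ with the following property. For infinitely many $b$, there is a $b$-sparse $\pi$ such that $f(t^N)$ divides the minimal polynomial of $U_\pi$.
\end{theorem}

To pass from roots to the units themselves, we multiply eigenvalues.

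\begin{theorem}\label{thm:tensor}
Let $\pi$ be $b$-sparse and $\sigma=(|\pi|-b,\,b)$. If $|\sigma'|=|\pi'|<b$, then $U_\pi\otimes\RSK_{\sigma',\pi'}$ is a quotient of the block $\RSK_{(\sigma',\sigma),(\pi,\pi')}$.
\end{theorem}

The idea behind Theorem~\ref{thm:tworow} is as follows. In suitable coordinates, $U_\pi$ transports coefficients along the orbits of a periodic box-ball system whose boxes have capacities $\pi_j$. It also makes occasional corrections, which add a coefficient from one orbit to a coefficient on another. We follow the orbits that consist of one large soliton and one single ball. The positions of the small entries of $\pi$ decide which of these orbits are added to which, and we use them to encode an arbitrary directed graph.

The box-ball system was introduced by Takahashi--Satsuma \cite{TS}. Versions with varying capacities and with periodic boundary appear in \cite{HHIKTT} and \cite{YT}, and Fukuda \cite{Fukuda} related its conserved quantities to RSK. Lemma~\ref{lemma:passage} below is a case of the known scattering of solitons (see the survey \cite{IKT}). We prove it directly and assume nothing from that theory.

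\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions and attaches a directed graph to $f$. Section~\ref{sec:bbs} computes $U_\pi$ in terms of the box-ball system. Section~\ref{sec:solitons} describes the orbits we need and the corrections along them. Section~\ref{sec:program} constructs $\pi$ and proves Theorem~\ref{thm:tworow}. Section~\ref{sec:tensor} proves Theorem~\ref{thm:tensor}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{RSK and bitableaux}
Read a nonnegative integer matrix $\alpha$ down its columns, from left to right, and list $\alpha_{ij}$ copies of the biletter $(i|j)$. For each biletter in turn, row-insert $i$ into a tableau $P$, and put $j$ in the corresponding new box of a tableau $Q$. Recall that an inserted letter bumps the leftmost larger entry of a row into the next row, and is appended to the row if there is no such entry. This gives a bijection from matrices with row sums $\sigma$ and column sums $\pi$ to pairs of semistandard tableaux of equal shape with contents $\sigma$ and $\pi$ \cite{Fulton}.

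The bitableau $[P|Q]$ is a product with one factor for each column of the shape. The $c$-th factor is the minor of $[z_{ij}]$ whose row and column indices are the $c$-th columns of $P$ and $Q$, respectively. We use two facts from \cite{SY}.

\begin{proposition}[{\cite[Proposition~2.7 and Lemma~3.1]{SY}}]\label{prop:SY}
In the monomial basis, $\RSK_{\sigma,\pi}$ is an integer matrix of determinant $\pm1$. It does not change when zero entries are inserted into $\sigma$.
\end{proposition}

\subsection{Subquotients and a directed graph}
A \emph{subquotient} of an operator is the operator induced on a quotient of two nested invariant subspaces, up to similarity. This relation is transitive and is compatible with tensor products. The minimal polynomial of a subquotient divides that of the operator. If a monic polynomial $F$ divides the minimal polynomial of an operator, then the operator restricts, on some invariant subspace, to multiplication by $t$ on $\CC[t]/(F)$.

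Let $f\in\ZZ[t]$ be monic of degree $k\geq 1$ with $f(0)=\pm1$. The class $\theta$ of the variable is invertible in $\ZZ[t]/(f)$.

\begin{lemma}\label{lemma:graph}
There are invertible elements $w_1,\dots,w_r$ of $\ZZ[t]/(f)$ and nonempty sets $I_1,\dots,I_r\subseteq\{1,\dots,r\}$ such that
\[(\theta-\theta^{-2})^2\,w_v=\sum_{u\in I_v}w_u\qquad(1\le v\le r).\]
\end{lemma}
\begin{proof}
Write the matrix of multiplication by $(\theta-\theta^{-2})^2$ in the $\ZZ$-basis $1,\theta,\dots,\theta^{k-1}$. Let $C$ be an integer larger than the absolute values of its entries. Let $w_1,\dots,w_r$ consist of $C$ copies of each of $\pm1,\pm\theta,\dots,\pm\theta^{k-1}$. Then each $(\theta-\theta^{-2})^2w_v$ is the sum of a sublist. An empty sum can be replaced by $1+(-1)$.
\end{proof}

\section{Two-row blocks and the box-ball system}\label{sec:bbs}

Fix a $b$-sparse $\pi\in\NN^n$, and write $U=U_\pi$ and $W=W_\pi$. We call the column indices \emph{sites} and read them modulo $n$, so that column $n$ is site $0$. A site $s$ is \emph{wide} if $\pi_s=b$, and \emph{narrow} otherwise. The \emph{pair} of a narrow site $s$ is $\{s-1,s\}$.

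A \emph{configuration} is a vector $\gamma\in\NN^{\ZZ/n\ZZ}$ with sum $b$ such that $\gamma_j\le\pi_j$ for all $j$. We think of it as $\gamma_j$ balls at site $j$, and write $\vec e_j$ for one ball at site $j$. The \emph{overflow} of $\gamma$ at a narrow site $s$ is
\[o_s(\gamma)=\max\{\gamma_{s-1}+\gamma_s-\pi_s,\,0\}.\]
Let $B\gamma$ be the vector obtained by moving $o_s(\gamma)$ balls from $s-1$ to $s$, for every narrow $s$. Thus $(B\gamma)_{s-1}=\min\{\gamma_{s-1},\pi_s-\gamma_s\}$. Define $\rho\gamma$ by
\[(\rho\gamma)_{j+1}=(B\gamma)_j.\]
In words, $\rho$ moves every ball forward one site, except that balls which do not find room at a narrow site jump over it. The map $B$ is injective: it preserves $\gamma_{s-1}+\gamma_s$, and when there is an overflow we recover $\gamma_s=\pi_s-(B\gamma)_{s-1}$. Since $(\rho\gamma)_s\le\pi_s$, the map $\rho$ permutes the configurations.

A monomial of $R_{\sigma,\pi}$ is determined by the second row of its exponent matrix, which is a configuration $\beta$. Setting $z_{1j}=1$ and $z_{2j}=x_j$, we write this monomial as $x^\beta$. Then $W$ has basis $\{x^\beta:\beta_0=0\}$.

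\begin{proposition}\label{prop:U}
If $\beta_0>0$, then $z_{2n}$ divides $\RSK(x^\beta)$. If $\beta_0=0$, then
\begin{equation}\label{eqn:U}
U(x^\beta)=\prod_{j=1}^{n-1}(x_{j+1}-x_1)^{(B\beta)_j},\qquad\text{where }x_n=0.
\end{equation}
\end{proposition}
\begin{proof}
If $\beta_0>0$, the last biletter is $(2|n)$. It creates a column of length one, which gives the factor $z_{2n}$.

Suppose $\beta_0=0$. Site $j$ contributes $\pi_j-\beta_j$ letters $1$, followed by $\beta_j$ letters $2$. Each $1$ bumps a $2$ from the first row of $P$ if there is one, and this puts a $j$ in the second row of $Q$. If $j$ is wide, then every $2$ already in the first row is bumped, since there are at most $b-\beta_j$ of them. If $s$ is narrow, then $s\pm1$ are wide. So site $s$ bumps $\min\{\beta_{s-1},\pi_s-\beta_s\}=(B\beta)_{s-1}$ letters, and site $s+1$ bumps the remaining $(B\beta)_s$. Hence the second row of $Q$ contains $(B\beta)_j$ copies of $j+1$, for every $j$.

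Site $n$ is wide and contributes no $2$, so the first row of $P$ consists of all the $1$'s and the second of all the $2$'s. The first row of $Q$ begins with $b$ copies of $1$. Therefore the minors of size two are the factors in \eqref{eqn:U}, and those of size one are $z_{1j}=1$.
\end{proof}

To display the cyclic symmetry in \eqref{eqn:U}, we substitute $x_j=X_j-X_0$.

\begin{definition}
For a configuration $\gamma$ and $\varphi\in W$, let $\ell_\gamma(\varphi)$ be the coefficient of $X^\gamma$ in $\varphi(X_1-X_0,\dots,X_{n-1}-X_0)$. The \emph{correction} at $\gamma$ is the functional $E_\gamma$ defined by
\begin{equation}\label{eqn:transport}
\ell_{\rho\gamma}(U\varphi)=\ell_\gamma(\varphi)+E_\gamma(\varphi).
\end{equation}
\end{definition}

The $\ell_\beta$ with $\beta_0=0$ form the basis dual to the monomials. In general,
\begin{equation}\label{eqn:ell}
\ell_\gamma(x^\beta)=(-1)^{\gamma_0}\prod_{j\ne0}\binom{\beta_j}{\gamma_j}.
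\end{equation}

\begin{proposition}\label{prop:E}
We have
\begin{equation}\label{eqn:E}
E_\gamma(x^\beta)=(-1)^{\gamma_0}\Bigg(\prod_{j\neq0}\binom{(B\beta)_j}{(B\gamma)_j}-\prod_{j\ne0}\binom{\beta_j}{\gamma_j}\Bigg).
\end{equation}
In particular, $E_\gamma=0$ unless $\gamma$ has a ball at site $0$ and a ball in the pair of some narrow site.
\end{proposition}
\begin{proof}
After the substitution, \eqref{eqn:U} becomes $\prod_{j\ne 0}(X_{j+1}-X_1)^{(B\beta)_j}$, with $X_n=X_0$. Take the coefficient of $X^{\rho\gamma}$, noting that $(\rho\gamma)_1=\gamma_0$, and subtract \eqref{eqn:ell}. This gives \eqref{eqn:E}.

If $\gamma_0=0$, the two products are the indicators of $B\beta=B\gamma$ and of $\beta=\gamma$. These agree since $B$ is injective. If $\gamma$ has no ball in any pair, the products agree factor by factor.
\end{proof}

\begin{example}
Let $b=3$ and $\pi_s=1$, and take $\gamma=\vec e_{-1}+\vec e_0+\vec e_s$. Then $U(x_{s-1}^2x_{n-1})$ becomes
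\[(X_s-X_1)(X_{s+1}-X_1)(X_0-X_1).\]
The coefficient of $X^{\rho\gamma}=X_0X_1X_{s+1}$ is $-1$, although $\ell_\gamma(x_{s-1}^2x_{n-1})=0$. In fact
\[E_\gamma=-\ell_{2\vec e_{s-1}+\vec e_{-1}}-\ell_{\vec e_{s-1}+\vec e_s+\vec e_{-1}}.\]
Thus the correction exchanges the locations of a group of two balls and a single ball.
\end{example}

\section{Orbits with two solitons}\label{sec:solitons}

\subsection{States and their motion}
From now on $g=b-1\geq 2$. For $p=j+u/g$ with $j\in\ZZ$ and $0\le u<g$, the \emph{cluster} at $p$ is
\[\st p=(g-u)\vec e_j+u\,\vec e_{j+1}.\]
A \emph{state} is a configuration $\st{p,q}=\st p+\vec e_q$, where $q\in\ZZ$ and the \emph{gap} $q-p$ satisfies
\begin{equation}\label{eqn:gap}
1<q-p\le n-1-2/g.
\end{equation}
We call the ball $\vec e_q$ the \emph{stray}. Suppose a configuration has at least $g$ balls on two adjacent sites. Then either all $b$ balls lie on two adjacent sites, or it is a state, and in the latter case $(p,q)$ is unique up to adding a multiple of $n$ to both entries. Indeed, only the pattern $(1,g-1,1)$ splits into a cluster and a stray in two ways, with gaps $1+1/g$ and $n-1-1/g$, and \eqref{eqn:gap} excludes the second.

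A state is \emph{clear} if $p$ is at distance at least $10$ from every narrow site. The \emph{deficiency} of a narrow site is $\df(s)=1-\pi_s/g$, which lies in $(0,1)$.

\begin{lemma}\label{lemma:passage}
Let $\st{p,q}$ be clear. If $\st{p+1,q+1}$ is clear, then it equals $\rho\st{p,q}$. Otherwise $s-11<p\le s-10$ for a narrow site $s$, and $\rho^{21}\st{p,q}$ is the clear state
\[\begin{cases}
\st{p+21+\df(s),\ q+21}&\text{if } q-p-\df(s)>1,\\
\st{p+21+\df(s)+2/g,\ q+19+n}&\text{otherwise.}
\end{cases}\]
During these steps each ball advances one site per step, apart from at most one jump.
\end{lemma}

We call the second case a \emph{collision}: the cluster overtakes the stray.

\begin{proof}
A ball that is alone in a pair causes no overflow. This gives the first claim.

Consider a group of balls approaching $s$, with $\gamma_i$ of them starting at site $i$. They reach $s-1$ in order of decreasing $i$. Let $c_i$ be the number of those from site $i$ that land on $s$. By the definition of $B$,
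\[c_i=\min\{\gamma_i,\ \pi_s-c_{i+1}\},\]
and the other $\gamma_i-c_i$ balls jump over $s$. Thus, relative to free motion, $c_i$ balls stay at $i$ and the rest move to $i+1$.

For the cluster alone, with $p=j+u/g$, we get $c_{j+1}=\min\{u,\pi_s\}$ and $c_j=\pi_s-c_{j+1}$. So exactly $g-\pi_s$ balls gain a site. The result lies on the sites $j,j+1$ if $u\le\pi_s$, and on $j+1,j+2$ otherwise. Hence it is $\st{p+\df(s)}$, relative to free motion.

If the stray is at cyclic distance more than $5$ from $p$, it never shares a pair with a ball of the cluster. The two then move independently, and there is no collision. Otherwise all $b$ balls pass $s$ and no other narrow site, and there are three cases.
\begin{itemize}
\item The stray is behind the cluster, at a site $i\le j-1$. If $i=j-1$, then $u\geq1$ by \eqref{eqn:gap}, so $c_j<\pi_s$. Hence $c_i=1$, and the cluster is unaffected.
\item We have $q\geq j+3$, or $q=j+2$ and $u<\pi_s$. Then $c_q=1$, while $c_{j+1}$ and $c_j$ are as before.
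\item We have $q=j+2$ and $u\ge\pi_s$. Then $(c_j,c_{j+1},c_{j+2})=(1,\pi_s-1,1)$. The sites $j,j+1,j+2$ end with $1$, $g-(u-\pi_s+2)$ and $u-\pi_s+2$ balls. This is a stray at $q-2$ and a cluster at $p+\df(s)+2/g$.
\end{itemize}
The inequality $q-p-\df(s)\le1$ holds exactly in the third case.
\end{proof}

Call an orbit of $\rho$ \emph{bound} if it contains a configuration with all $b$ balls on two adjacent sites, at distance at least $10$ from the narrow sites. The computation for the cluster alone, with $b$ in place of $g$, shows that every configuration of a bound orbit lies on three consecutive sites. By Proposition~\ref{prop:E}, all corrections on a bound orbit vanish.

\subsection{Classes}
Let $\Delta$ be the sum of all the deficiencies. For real $y\in[0,n]$, let $\gain(y)$ be the sum of $\df(s)$ over the narrow sites $s$ with $0<s<y$. Extend this by $\gain(y+n)=\gain(y)+\Delta$.

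\begin{assumption}\label{ass:K}
We have $n-2-2/g=K\Delta$ for a positive integer $K$.
\end{assumption}

The \emph{class} of a clear state $\st{p,q}$ is
\[q-p+\gain(p)\ \in\ {\mathbb R}/\Delta\ZZ.\]
By Lemma~\ref{lemma:passage}, the quantities $q$ and $p-\gain(p)$ increase by one per step, except that a collision adds a further $n-2-2/g=K\Delta$ to their difference. So all clear states in an orbit have the same class. We call this the class of the orbit, and of each configuration in it.

\begin{lemma}\label{lemma:period}
The orbit of a clear state has exactly $T=(K-1)n+2$ elements.
\end{lemma}
\begin{proof}
Start at a state of the orbit with $|p|<1$. By \eqref{eqn:gap} the gap lies in $(1,1+K\Delta]$, and each lap of the cluster decreases it by $\Delta$ modulo $K\Delta$. So the number of laps before a return is a multiple of $K$. In $K$ laps there is exactly one collision. Hence after $Kn-K\Delta-2/g=T$ steps, $p$ has increased by $Kn$ and the gap is restored.
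\end{proof}

\subsection{Corrections}
A \emph{gate} is a narrow site $s$ with $\pi_s=g-1$. An overflow at a gate needs at least $g$ balls in its pair. This has two consequences. First, moving the overflow at a gate neither creates nor destroys the property of having at least $g$ balls on two adjacent sites. Second, a cluster approaching a gate $s$ moves freely until its position lies in $[s-1,s)$. Therefore, for $j\in\{-1,0,1\}$ and $p\in[s-1,s)$,
\begin{equation}\label{eqn:sourceclass}
\st{p,n+j}\ \text{ has class }\ n+j-p+\gain(s).
\end{equation}
Say that a configuration is \emph{local at $s$} if it is supported on $[s-2,s+1]$ and has at least $g$ balls on two adjacent sites.

\begin{lemma}\label{lemma:local}
A configuration local at a gate $s$ lies in a bound orbit, or has class within $5$ of $\gain(s)$.
\end{lemma}
\begin{proof}
After $15$ steps the balls lie in $[s+13,s+17]$, and at least $g$ of them are still on two adjacent sites. So either the orbit is bound, or we have reached a clear state whose gap is at most $4$ or at least $n-4$. Now use $n\equiv 2+2/g\pmod\Delta$.
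\end{proof}

\begin{proposition}\label{prop:events}
Let $\gamma$ lie in the orbit of a clear state of class $c$, and suppose $E_\gamma\ne0$. Then there is a narrow site $s$ for which one of the following holds.
\begin{itemize}
\item[(a)] We have $\gamma=\st{p,q}$ with $|p|<1$ and $q\in\{s-1,s\}$. Here $c=q-p$ is within $2$ of $s$.
\item[(b)] The stray is at site $0$ and the cluster meets the pair of $s$. Here $c$ is within $3$ of $n-s+\gain(s)$.
\end{itemize}
Suppose that $s$ is a gate, and let $\equiv$ denote congruence modulo the $\ell_\beta$ with $\beta$ local at $s$. In case \textup{(b)}, $E_\gamma\equiv0$. In case \textup{(a)}, $p=j/g$ for some $j\in\{-1,0,1\}$, and if $q=s$ then
\begin{equation}\label{eqn:swap}
E_\gamma\equiv(-1)^{g-1}\sum_{p'\in[s-1,s)\cap\frac1g\ZZ}\ell_{\st{p',\,n+j}}.
\end{equation}
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:E}, $\gamma$ has a ball at $0$ and a ball in the pair of some $s$. These are at distance at least $49$, so one is the stray and the other belongs to the cluster. This gives the two cases. In case (b), let $\st{p,q}$ be the clear state at which the passage of $s$ began, $i$ steps earlier. Then $q+i=n$, and the balls of the cluster lie in $(p+i-1,\,p+i+2)$. So $q-p$ is within $3$ of $n-s$.

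Now let $s$ be a gate. In case (b), write $\gamma=\gamma'+\vec e_0$, where $\gamma'$ has $g$ balls on two adjacent sites in $[s-2,s+1]$. The two products in \eqref{eqn:E} vanish unless $B\beta=B\gamma'+\vec e_i$ or $\beta=\gamma'+\vec e_i$, respectively, for some site $i$. If $i\notin[s-2,s+1]$, these two conditions are equivalent and both products equal $1$. Otherwise $\beta$ is local at $s$. Hence $E_\gamma\equiv0$.

In case (a), write $p=\pm u/g$ with $0\le u<g$. The cluster has $u$ balls at site $\pm1$ and $g-u$ at site $0$, and $B\gamma=\gamma$. By \eqref{eqn:E},
\[E_\gamma(x^\beta)=(-1)^{g-u}\binom{\beta_{\pm1}}{u}\big((B\beta)_q-\beta_q\big).\]
The last factor is $o_s(\beta)$ if $q=s$, and $-o_s(\beta)$ if $q=s-1$. It vanishes unless the pair holds at least $g$ of the $g+1$ balls of $\beta$. This forces $u\le1$.

Let $q=s$. If $u=1$, the contributing $\beta$ are exactly the states $\st{p',n\pm1}$ in \eqref{eqn:swap}, each with overflow $1$. If $u=0$, then $E_\gamma\equiv(-1)^g\sum\ell_\beta$, summed over the $\beta$ with $\beta_0=0$ that have exactly $g$ balls in the pair. By \eqref{eqn:ell}, this last sum is congruent to $-\sum_{p'}\ell_{\st{p',n}}$.
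\end{proof}

\section{Programming the system; proof of Theorem~\ref{thm:tworow}}\label{sec:program}

By \eqref{eqn:swap}, a gate reads the coefficients on orbits of certain classes and adds them to an orbit of another class. We will place one gate for each arrow of a directed graph built from Lemma~\ref{lemma:graph}. Other narrow sites, called \emph{shortcuts}, serve only to adjust the function $\gain$.

\subsection{The weight}
Let $w_v$ and $I_v$, for $1\le v\le r$, be as in Lemma~\ref{lemma:graph}. Put
\[H=100r,\quad Y=1000H,\quad D=3Y-1,\quad K=3Y+8,\quad n=KD+3.\]
Then $n=9Y^2+21Y-5$, and so
\begin{equation}\label{eqn:N}
T=(K-1)n+2=3N,\qquad\text{where } N=(Y+3)n-6Y^2-14Y+4.
\end{equation}
These numbers depend only on $f$. Let $g$ be any sufficiently large integer with $g\equiv2\pmod K$, and let $b=g+1$. Since $K$ is even, so is $g$. For $0\le J<K$, the $J$-th \emph{window} is the set of sites in $[JD,(J+1)D)$.

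\emph{Gates.} The \emph{labels} are the integers $\pm100v$ for $1\le v\le r$. The \emph{arrows} are the ordered pairs of labels
\[(100v,\,-100v)\qquad\text{and}\qquad(-100u,\,100v)\quad(u\in I_v),\]
for $1\le v\le r$. An arrow $e=(h',h)$ has \emph{source} $h'$ and \emph{target} $h$, and $|h+h'|\le H$. Write $e'\to e$ if the target of $e'$ is the source of $e$. For each arrow $e=(h',h)$, place a gate at
\[s_e=J_eD+Y+h,\qquad\text{where } J_e=2Y+5+h+h'.\]

\emph{Shortcuts.} For each of the $D+1$ values $J=8,\dots,K-1$, place a shortcut at $JD+y_J$. Here $y_J\in\{5Y/4,\,3Y/2\}$ is chosen so that $J-y_J$ is at distance more than $Y/10$ from the set $\{Y,2Y\}+D\ZZ$. This is possible because the two candidates differ by $Y/4$, while distinct points of that set differ by at least $Y$. Give the first $D$ shortcuts capacity $1$. Choose the capacity of the last one so that
\[\Delta=D+\eta,\qquad\text{where }\eta=\frac{1-2/g}{K}.\]
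If there are $G$ gates, this asks for the deficiency $\eta+(D-G)/g$. That number lies in $\frac1g\ZZ$, and it lies in $(0,1)$ for large $g$, so the choice is possible.

All other sites are wide. The resulting vector $\pi$ is $b$-sparse. Also $K\Delta=KD+1-2/g=n-2-2/g$, so Assumption~\ref{ass:K} holds.

\subsection{The classes of the narrow sites}
Write $x\approx y$ if $x$ and $y$ differ by less than $1/100$. For classes, this is understood modulo $\Delta$. In each window the gates come before the shortcut. Hence, for large $g$,
\begin{equation}\label{eqn:gain}
\gain(s)\approx J-8\quad\text{for every narrow site $s$ in window $J$.}
\end{equation}
We have $|J_e/K-2/3|<1/2000$ and $D\equiv-\eta\pmod\Delta$. So for an arrow $e=(h',h)$, modulo $\Delta$,
\begin{align}
s_e&\equiv Y+h-J_e\eta\ \approx\ Y+h-\tfrac23,\label{eqn:in}\\
n-s_e+\gain(s_e)&\equiv 3-Y-h+\gain(s_e)-(K-J_e)\eta\ \approx\ Y+h'-\tfrac13.\label{eqn:out}
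\end{align}

Let $Z\subset{\mathbb R}/\Delta\ZZ$ be the union of the intervals
\[Z_h=[Y+h-\tfrac32,\ Y+h+2]\quad(h\text{ a label})\qquad\text{and}\qquad Z_*=[2Y-2H,\ 2Y+2H].\]
These intervals are disjoint, and they lie within $Y/500$ of $\{Y,2Y\}$.

For the shortcut $s$ in window $J$, the class of $s$ is within $1$ of $y_J$. By \eqref{eqn:gain}, the class of $n-s+\gain(s)$ is within $7$ of $J-y_J$. Our choice of $y_J$ therefore gives:
\begin{equation}\label{eqn:avoid}
\text{for a shortcut $s$, neither $s$ nor $n-s+\gain(s)$ is within $3$ of $Z$.}
\end{equation}

\subsection{A subquotient}
For each arrow $e=(h',h)$, define the \emph{trigger}
\[\tau_e=\st{-1/g,\ s_e}=\vec e_{-1}+(g-1)\vec e_0+\vec e_{s_e}.\]
Its class is $Y+h-J_e\eta+1/g\approx Y+h-\frac23$, which lies in $Z_h$. Arrows with the same target have different values of $J_e$, and $0<K\eta<1$. So distinct triggers have distinct classes and lie in distinct orbits.

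Let $\cS$ be the union of the bound orbits and the orbits of clear states with class in $Z$. Let $\cS_1\subset\cS$ be the union of the orbits of the triggers, and let $\cS_0=\cS\setminus\cS_1$. For $e'\to e$, put
\begin{equation}\label{eqn:time}
\delay(e',e)=(J_e+J_{e'}-K+1)\,n-1-s_{e'}.
\end{equation}
This integer lies between $1$ and $T$.

\begin{proposition}\label{prop:closed}
Let $\gamma\in\cS$, and work modulo the span of $\{\ell_\beta:\beta\in\cS_0\}$. If $\gamma$ is not a trigger, then $E_\gamma\equiv0$. For a trigger,
\[E_{\tau_e}\equiv-\sum_{e'\to e}\ell_{\rho^{\delay(e',e)}\tau_{e'}}.\]
\end{proposition}
\begin{proof}
Corrections vanish on bound orbits, so let $\gamma$ have class $c\in Z$. Suppose $E_\gamma\neq0$, and let $s$ be as in Proposition~\ref{prop:events}. By \eqref{eqn:avoid}, $s$ is not a shortcut. Thus $s=s_e$ for an arrow $e=(h',h)$.

By \eqref{eqn:gain}, $\gain(s_e)\approx2Y-3+h+h'$. So Lemma~\ref{lemma:local} shows that a configuration local at $s_e$ lies in a bound orbit or has class in $Z_*$. Either way it belongs to $\cS_0$. This settles case (b) of Proposition~\ref{prop:events}.

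In case (a), $\gamma=\st{j/g,q}$ with $j\in\{-1,0,1\}$. If $q=s_e-1$, then \eqref{eqn:in} gives $c\approx Y+h-\frac53$, which is not in $Z$. Hence $q=s_e$ and \eqref{eqn:swap} applies, with sign $-1$ because $g$ is even. Note that $\gamma$ is a trigger exactly when $j=-1$.

By \eqref{eqn:sourceclass} and \eqref{eqn:out}, the $g$ states in \eqref{eqn:swap} have distinct classes, lying in
\[(\omega+j,\ \omega+j+1],\qquad\text{where }\omega\approx Y+h'-\tfrac13.\]
This interval is contained in $Z_{h'}$, so these states belong to $\cS$. The orbits of $\cS_1$ with class in $Z_{h'}$ are those of the $\tau_{e'}$ with $e'\to e$, and their classes are $\approx Y+h'-\frac23$. Therefore, if $j\in\{0,1\}$, all $g$ states belong to $\cS_0$. If $j=-1$, each of these orbits contains at most one of the $g$ states.

It remains to show that $\rho^{\delay(e',e)}\tau_{e'}$ is one of the states in \eqref{eqn:swap} for $j=-1$. Put $k=J_e+J_{e'}-K$ and
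\[p'=n-1-s_{e'}+k\Delta-1/g+\gain(s_e).\]
Since $s_e+s_{e'}=(K+k)D+2Y+h+h'$, we have
\[p'-(s_e-1)=k\eta-1/g+\gain(s_e)-(2Y-3+h+h')\approx\tfrac13.\]
So $p'\in[s_e-1,s_e)$. Now run $\rho$ from $\tau_{e'}$. Until a collision occurs, $q$ and $p-\gain(p)$ increase by one per step, starting from $s_{e'}$ and $-1/g$. After $\delay(e',e)$ steps their values are those of the state
\[\st{p'+kn,\ (k+1)n-1}=\st{p',\,n-1}.\]
Its gap exceeds $1$, and the gap only decreases between collisions. So no collision has occurred, and this state is $\rho^{\delay(e',e)}\tau_{e'}$.
\end{proof}

Define an operator $V$ on the space of functions $\chi:\cS_1\to\CC$ by
\begin{equation}\label{eqn:V}
(V\chi)(\rho\gamma)=\begin{cases}
\chi(\gamma)&\text{if $\gamma$ is not a trigger},\\[2pt]
\chi(\tau_e)-\sum_{e'\to e}\chi(\rho^{\delay(e',e)}\tau_{e'})&\text{if }\gamma=\tau_e.
\end{cases}
\end{equation}

\begin{proposition}\label{prop:subquot}
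The operator $V$ is a subquotient of $U$.
\end{proposition}
\begin{proof}
Let $W_0\subseteq W$ be the common kernel of the $\ell_\gamma$ with $\gamma\in\cS_0$. Since $\rho$ permutes $\cS_0$, equation \eqref{eqn:transport} and Proposition~\ref{prop:closed} show that $W_0$ is $U$-invariant. They also show that the map
\[\Phi:W_0\to\CC^{\cS_1},\qquad \Phi(\varphi)(\gamma)=\ell_\gamma(\varphi),\]
satisfies $\Phi U=V\Phi$. We must prove that $\Phi$ is surjective.

Fix an arrow $e$ and consider the polynomial
\[F=(X_0-X_D)\,(X_1-X_{2D})^{g-1}\,(X_{s_e+1}-X_{3D}).\]
It depends only on differences of the variables, and it involves only wide sites. So it equals $\varphi(X_1-X_0,\dots,X_{n-1}-X_0)$ for some $\varphi\in W$. By Lemma~\ref{lemma:passage}, every configuration in $\cS$ has at least $g$ balls on $10$ consecutive sites. Only two monomials of $F$ have this property. One is $X^{\rho\tau_e}=X_0X_1^{g-1}X_{s_e+1}$, with coefficient $1$. The other corresponds to the clear state $\st{1-1/g,\,3D}$. Its class is $\approx-1$, so it is not in $\cS$. Hence $\varphi\in W_0$, and $\Phi(\varphi)$ is the indicator function $\delta_{\rho\tau_e}$.

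The image of $\Phi$ is $V$-invariant. By \eqref{eqn:V}, $V\delta_\gamma-\delta_{\rho\gamma}$ is a linear combination of the $\delta_{\rho\tau_e}$. By induction along each orbit, the image contains every $\delta_\gamma$.
\end{proof}

\subsection{An eigenvector}

\begin{proof}[Proof of Theorem~\ref{thm:tworow}]
Let $N$ be as in \eqref{eqn:N}, and let $\Lambda=\CC[t]/(f(t^N))$. The element $t$ is invertible in $\Lambda$. Regard the $w_v$ as elements of $\Lambda$ via $\theta\mapsto t^N$, and put $\nu=t^N-t^{-2N}$. Lemma~\ref{lemma:graph} then reads
\begin{equation}\label{eqn:graph}
\nu^2w_v=\sum_{u\in I_v}w_u.
\end{equation}
We will construct $\chi:\cS_1\to\Lambda$ with $V\chi=t\chi$ and with at least one invertible value. Any polynomial that annihilates $V$ must then vanish in $\Lambda$. So $f(t^N)$ divides the minimal polynomial of $V$, and hence that of $U$ by Proposition~\ref{prop:subquot}.

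By Lemma~\ref{lemma:period}, for any elements $\xi_e\in\Lambda$ we may define
\[\chi(\rho^i\tau_e)=t^{-i}\xi_e\qquad(1\le i\le T).\]
By \eqref{eqn:V}, the equation $V\chi=t\chi$ holds if and only if, for every arrow $e$,
\begin{equation}\label{eqn:xi}
(1-t^{-T})\,\xi_e=-\sum_{e'\to e}t^{-\delay(e',e)}\,\xi_{e'}.
\end{equation}
Write $\delay(e',e)=J_en+\kappa_{e'}$, where $\kappa_{e'}=(J_{e'}-K+1)n-1-s_{e'}$. Put $L=2n-D$. For $e=(h',h)$, substituting the values of $J_e$ and $s_e$ gives
\begin{equation}\label{eqn:delay}
J_en+\kappa_e=N+(h+h')L-h.
\end{equation}
Define a function $\psi$ on the labels by
\[\psi(-100v)=t^{-100vL}\,w_v,\qquad \psi(100v)=-\nu\,t^{100v(1-L)}\,w_v.\]
For every label $h$ we have
\begin{equation}\label{eqn:psi}
\nu\,\psi(h)=-\sum_{\text{arrows }(h',h)}t^{\,h-(h+h')L}\,\psi(h').
\end{equation}
Indeed, for $h=-100v$ the sum has the single term $h'=100v$, and the identity is immediate. For $h=100v$ the right side is $-t^{100v(1-L)}\sum_{u\in I_v}w_u$, and the identity is \eqref{eqn:graph}.

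Now set $\xi_e=-t^{-J_en}\psi(h')$ for $e=(h',h)$. By \eqref{eqn:delay} and \eqref{eqn:psi}, the right side of \eqref{eqn:xi} is
\[t^{-J_en-N}\sum_{\text{arrows }(h'',h')}t^{\,h'-(h'+h'')L}\,\psi(h'')=-t^{-J_en-N}\,\nu\,\psi(h')=(1-t^{-3N})\,\xi_e.\]
Since $T=3N$, this proves \eqref{eqn:xi}. For an arrow $e=(-100u,100v)$, the element $\xi_e$ is $-w_u$ times a power of $t$, so it is invertible. Finally, $N$ does not depend on $g$, and $b=g+1$ takes infinitely many values.
\end{proof}

\section{Tensor products; proofs of the main results}\label{sec:tensor}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Write $\sigma=(a,b)$ and $d'=|\sigma'|$, and let $\sigma'$ have $m$ entries. Call the row indices $1,\dots,m$ \emph{top}, and call $m+1$ and $m+2$ \emph{bottom}. Call the column indices $1,\dots,n$ \emph{left}, and the remaining ones \emph{right}. Let $\phi$ set to zero all top-left variables, all bottom-right variables, and $z_{m+2,n}$. Then $\phi$ maps $R_{(\sigma',\sigma),(\pi,\pi')}$ onto $W_\pi\otimes R_{\sigma',\pi'}$. The monomials that survive have \emph{split} exponent matrices
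\[\alpha=\begin{bmatrix}0&\alpha'\\ \alpha''&0\end{bmatrix},\qquad\text{with }\alpha_{m+2,n}=0.\]
We show that $\phi\circ\RSK=(U_\pi\otimes\RSK_{\sigma',\pi'})\circ\phi$. Let $(P,Q)$ be the tableaux of an exponent matrix $\alpha$.

First suppose that $\alpha$ is split. Let $(P',Q')$ and $(P'',Q'')$ be the tableaux of $\alpha'$ and $\alpha''$, written in the indices of $\alpha$. By the proof of Proposition~\ref{prop:U}, the rows of $P''$ consist of $a$ letters $m+1$ and $b$ letters $m+2$. We claim that, column by column, $P$ is $P'$ stacked on $P''$ and $Q$ is $Q''$ stacked on $Q'$.

The biletters of $\alpha''$ are inserted first, and we induct on the remaining ones. A top letter follows the same bumping path as it does in $P'$, until it is about to create a box $(i,c)$ of $P'$. Since $c\le d'<b$, this box holds the leftmost $m+1$ of row $i$. The box below it holds the leftmost $m+2$ of row $i+1$. Both letters are bumped straight down, and the new box is $(i+2,c)$. This proves the claim.

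After applying $\phi$, each minor of $[P|Q]$ is block antidiagonal. Whenever both blocks are present, the bottom one has size two, so no sign arises. Hence $\phi[P|Q]=\phi[P''|Q'']\cdot[P'|Q']$, as required.

It remains to show that $\phi[P|Q]\neq0$ forces $\alpha$ to be split. If $\phi[P|Q]\neq0$, then each column of $P$ has as many top letters as the same column of $Q$ has right letters. It therefore has as many bottom letters as that column of $Q$ has left letters. So the left letters of $Q$ form a tableau $Q''$ of some shape $(\lambda_1,\lambda_2)$. Each of the first $\lambda_2$ columns of $P$ contains $m+2$, so $\lambda_2\le b$.

Suppose $\lambda_2<b$. The top letters lie in the first $d'$ columns, so all columns after the first $\max\{\lambda_2,d'\}<b$ have length one. The $b$ letters $m+2$ lie in distinct columns, so one of them is in the first row. Hence the last column of $P$ is the single letter $m+2$. Also $Q''$ contains $\pi_n=b>\lambda_2$ letters $n$, so the last column of $Q$ is the single letter $n$. Then $z_{m+2,n}$ divides $[P|Q]$, a contradiction.

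Thus $(\lambda_1,\lambda_2)=(a,b)$. The right letters of $Q$ lie in the first $d'$ columns, below exactly two left letters. Moved up two rows, they form a semistandard tableau $Q'$. It has the same shape as the tableau $P'$ of top letters of $P$. The bottom letters of $P$, moved up, form the tableau $P''$ whose rows consist of $a$ letters $m+1$ and $b$ letters $m+2$. Let $\alpha'$ and $\alpha''$ be the matrices corresponding to $(P',Q')$ and $(P'',Q'')$. The southeast entry of $\alpha''$ is zero, since otherwise the first row of $P''$ would end in $m+2$. By the claim above, the split matrix built from $\alpha'$ and $\alpha''$ has tableaux $(P,Q)$. Since RSK is injective, this matrix is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:SY}, the characteristic polynomial of a block is monic in $\ZZ[t]$ with constant term $\pm1$. Any monic divisor in $\ZZ[t]$ then has constant term $\pm1$.

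Conversely, let $f(0)=\pm1$. We may assume $f\ne1$. Take $N$ from Theorem~\ref{thm:tworow} and put $\Lambda=\CC[t]/(f(t^N))$. Start with the $1\times1$ identity block $A_0=\RSK_{(1),(1)}$. Given a block $A_{i-1}$, use Theorem~\ref{thm:tworow} to choose an operator $U_i=U_\pi$ whose minimal polynomial is divisible by $f(t^N)$, with $b$ larger than the degree of $A_{i-1}$. By Theorem~\ref{thm:tensor}, some block $A_i$ has $U_i\otimes A_{i-1}$ as a quotient. So $U_N\otimes\dots\otimes U_1$ is a subquotient of $A_N$.

Each $U_i$ restricts to multiplication by $t$ on a copy of $\Lambda$. The product map $\Lambda^{\otimes N}\to\Lambda$ is surjective, and it carries $t\otimes\dots\otimes t$ to $t^N$. Hence multiplication by $t^N$ on $\Lambda$ is a subquotient of $A_N$. Its minimal polynomial is $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A number is an algebraic unit if and only if its minimal polynomial is monic in $\ZZ[t]$ with constant term $\pm1$. Applying Theorem~\ref{thm:main} to the powers of this polynomial gives (II) and the first sentence of (I).

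The products of a root of unity and a rational power of $(1+\sqrt5)/2$ are units, and they are dense in $\CC$. A number field is generated by some algebraic integer $y$. A root $\theta$ of $t^2-yt+1$ is a unit, and $y=\theta+\theta^{-1}$. This proves the rest of (I).

For (III), a finite-dimensional invariant subspace lies in a finite sum of the spaces $R_{\sigma,\pi}$, which gives necessity. Conversely, let $A$ be a $k\times k$ matrix whose eigenvalues are units. Then $f(A)=0$ for some monic $f\in\ZZ[t]$ with $f(0)=\pm1$. Choose a block $\RSK_{\sigma,\pi}$ on $R_{m,n}$ whose minimal polynomial is divisible by $f$. Each Jordan block of $A$ is a restriction of $\RSK_{\sigma,\pi}$. By Proposition~\ref{prop:SY}, inserting $k$ zeros into $\sigma$ in different ways gives at least $k$ copies of this block in $R_{m+k,n}$. Use a different copy for each Jordan block.
\end{proof}

\begin{remark}
The proof of sufficiency in Theorem~\ref{thm:main} uses no property of $\CC$. Over any field, the image of a monic $f\in\ZZ[t]$ with $f(0)=\pm1$ divides the minimal polynomial of some block.
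\end{remark}

\begin{remark}\label{rem:open}
The blocks constructed here are very large, and their numbers of rows and columns depend on $f$. We do not determine the spectrum for fixed $m$ and $n$, nor decide Conjectures~5.5 and~5.8 of \cite{SY}, which concern every individual block. Also, the operator in \cite{BC} goes from bitableaux to monomials and uses a variant of RSK that matches a minor with its diagonal, whereas the one in \cite{SY} matches a minor with its antidiagonal. We have not treated that variant.
\end{remark}

\end{document}
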